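\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\F}{\mathsf F}
\newcommand{\J}{\mathsf J}
\newcommand{\di}{\mathsf d}
\newcommand{\dc}{\mathsf d_{\rm conc}}
\newcommand{\D}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\step}[1]{\smallskip\textbf{Step #1.}}
\DeclareMathOperator{\Per}{Per}
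\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Almost equality in Buser's inequality]{The almost equality case in the optimal Buser inequality on $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among $\RCD(1,\infty)$ spaces with a given Cheeger constant, the spectral gap is largest for a Gaussian measure restricted to a symmetric interval. We prove that, for every value of the Cheeger constant, a space which almost attains this bound almost splits off the interval in Gromov's observable distance. No bound on dimension or diameter is assumed, and equality forces an isomorphic splitting. The rigidity theorem of De Ponti, Mondino and Semola is the case of equality when the interval is the whole line. For their theorem we also find the optimal rate of stability.
\end{abstract}
\maketitle

\section{Introduction}
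All metric measure spaces $(X,\di,\mm)$ below are complete and separable, and $\mm$ is a probability measure. Products carry the Pythagorean distance and the product measure, and $\LL(X)$ is the set of $1$-Lipschitz functions on $X$. The spectral gap and the Cheeger constant are
\[
\lambda_1(X):=\inf_f\frac{\int|\D f|^2d\mm}{\operatorname{Var}_\mm f},\qquad
h(X):=\inf_{0<\mm(E)\le1/2}\frac{\Per(E)}{\mm(E)}.
\]

Under a lower Ricci bound, Buser \cite{Bu} estimated $\lambda_1$ from above in terms of $h$, and Ledoux \cite{Le} removed the dependence on the dimension. De Ponti and Mondino \cite{DM} obtained a version on $\RCD(K,\infty)$ spaces. Its equality case for $K>0$ was settled by De Ponti, Mondino and Semola \cite{DMS}. We normalize $K=1$ by scaling, write $\G=(\R,|\cdot|,\gamma)$ for the standard Gaussian line, and set
\[
\delta(X):=h(X)-\sup_{t>0}\frac{1-e^{-\lambda_1(X)t}}{J_1(t)},\qquad J_1(t):=\sqrt{2/\pi}\,\arccos(e^{-t}).
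\]

\begin{theorem}[\cite{DM,DMS}]\label{old}
Every $\RCD(1,\infty)$ space satisfies $\delta(X)\ge0$. If $\delta(X)=0$, then $X\cong Y\times\G$ for an $\RCD(1,\infty)$ space $Y$.
\end{theorem}

This rigidity concerns a single value of the Cheeger constant, the smallest possible one, $\sqrt{2/\pi}$. Moreover it does not yield almost rigidity, since $\RCD(1,\infty)$ spaces do not form a compact class. Our first goal is to remove both restrictions.

For $a\in(0,\infty]$ let $\G_a$ be the interval $[-a,a]$ with the normalized restriction $\gamma_a$ of $\gamma$, and put
\[
h_a:=h(\G_a)=\frac{\sqrt{2/\pi}}{\gamma([-a,a])},\qquad \Lambda_a:=\lambda_1(\G_a).
\]
The numbers $h_a$ fill $[\sqrt{2/\pi},\infty)$, the whole range of $h$ on nontrivial $\RCD(1,\infty)$ spaces.

A coupling $\pi$ of the measures of $X$ and $X'$ turns $\LL(X)$ and $\LL(X')$ into sets of random variables. Gromov's \emph{observable distance} $\dc(X,X')$ is the infimum over $\pi$ of the Hausdorff distance between these sets for the Ky Fan metric $\inf\{\ep:\pi(|f-f'|>\ep)\le\ep\}$. It is a distance on isomorphism classes \cite{Gr,Sh}. Using the norm of $L^q(\pi)$ instead defines $\di_q$, and $\dc\le\di_q^{q/(q+1)}$.

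\begin{theorem}\label{main}
Let $X$ be an $\RCD(1,\infty)$ space with $h(X)=h_a$, where $a\in(0,\infty]$.
\begin{enumerate}[(i)]
\item $\lambda_1(X)\le\Lambda_a$.
\item Equality holds if and only if $X\cong Y\times\G_a$, where $Y$ is a point or an $\RCD(1,\infty)$ space with $\lambda_1(Y)\ge\Lambda_a$.
\item For every $\ep>0$ there is $\eta>0$, depending only on $\ep$, such that if $\lambda_1(X)\ge(1-\eta)\Lambda_a$ then
\[
\dc(X,Y\times\G_a)\le\ep
\]
for some metric measure space $Y$.
\end{enumerate}
\end{theorem}

The main point is (iii). The sign of the curvature is essential. For $K=0$ a circle and an interval with the same $h$ have the same $\lambda_1$, so the ends of the model may be glued together. We have to exclude any approximate gluing, uniformly in the dimension; this is Lemma \ref{neumann}.

Our second goal is the optimal quantitative form of Theorem \ref{old}.

\begin{theorem}\label{rate}
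There is a universal constant $C$ such that for every nontrivial $\RCD(1,\infty)$ space $X$ there is a metric measure space $Y$ with
\[
\di_2(X,Y\times\G)\le C\delta(X)^{1/2},\qquad \dc(X,Y\times\G)\le C\delta(X)^{1/3}.
\]
Neither exponent can be increased, even for smooth weighted $4$-manifolds.
\end{theorem}

In both theorems $Y$ is a closed subset of $X$ with the restricted distance and a suitable measure. Both fail for the stronger box distance (Example \ref{sphere}). Two questions are left open. We do not show that $Y$ can be chosen $\RCD(1,\infty)$ unless equality holds, and we give no rate in Theorem \ref{main}(iii).

We close with related work. Testing $\lambda_1$ with functions of the distance from a Cheeger set is Buser's method; Agol and Benson put it in Sturm--Liouville form \cite{Be}. Part (i) follows this line, and truncated Gaussians already appear as models in \cite{Mi}. For closed manifolds with ${\rm Ric}\ge0$, the optimal constant and its equality case are in \cite{SB}. Exact Gaussian splitting theorems are proved in \cite{GKKO,Han}. On $\R^n$, an almost minimal spectral gap makes a uniformly log-concave measure almost split \cite{DF,CF}. On curved spaces, \cite{MO,BF} give dimension-free estimates for sets and for one-dimensional projections, and \cite{BF} raises the problem of an approximate splitting of the metric. These stability results all concern the Gaussian case $a=\infty$.

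\section{Preliminaries}
Constants $c,C>0$ may change from line to line. Integrals over a space refer to its reference measure. We write $\varphi,\Phi$ for the density and the distribution function of $\gamma$, and $I:=\varphi\circ\Phi^{-1}$.

\subsection{Curvature bounds and heat flow}
For the definitions and the next facts see \cite{AGS,DMS} and the references therein. On an $\RCD(1,\infty)$ space, $\lambda_1\ge1$, $h\ge h_\infty$, and $W^{1,2}$ embeds compactly in $L^2$. Sobolev functions with $|\D f|\le1$ have a representative in $\LL$. Functions in $\LL$ have uniformly Gaussian tails around their mean. The heat flow satisfies
\begin{gather}
|\D H_tf|\le e^{-t}H_t|\D f|,\qquad \textstyle\int|\D H_t\chi_E|\le e^{-t}\Per(E),\label{BE}\\
(e^{2t}-1)|\D H_tf|^2\le I(H_tf)^2-(H_tI(f))^2\qquad(0\le f\le1).\label{BL}
\end{gather}
The last inequality goes back to \cite{BL} and is \cite[Proposition 3.1]{DM} in this setting. By the spectral theorem,
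\begin{equation}\label{spec}
\|f-H_tf\|_2^2\le t\big(\|\D f\|_2^2-\|\D H_tf\|_2^2\big),
\end{equation}
and $f\in D(\Delta)$ as soon as $\|f-H_tf\|_2=O(t)$.

We use the second order calculus of \cite{Sav,G}. Every $g\in D(\Delta)$ has a Hessian with $\|\Hess g\|_2\le\|\Delta g\|_2$, and the usual product rule for gradients holds. Applying $H_{t_i}$ to truncations of $g$ gives test functions $g_i\to g$ in $D(\Delta)$ with $|\D g_i|\le H_{t_i}|\D g|$. For Lipschitz $g\in D(\Delta)$ and $0\le\omega\in W^{1,2}\cap L^\infty$, Bochner's inequality reads
\begin{equation}\label{boch}
\int\omega(|\Hess g|^2+|\D g|^2)\le\int\Delta g\,\dv(\omega\D g)-\tfrac12\D\omega\cdot\D|\D g|^2.
\end{equation}
For $u\in\LL$ we always write $p:=1-|\D u|^2$ and $\partial f:=\D u\cdot\D f$, and $A:=\Hess u$ if $u\in D(\Delta)$. When $u,\omega\in D(\Delta)$, \eqref{boch} becomes
\begin{equation}\label{bochu}
\int\omega|A|^2\le\int(\Delta u+u)\dv(\omega\D u)-\tfrac12p\,\Delta\omega .
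\end{equation}
The product $X\times\G$ is $\RCD(1,\infty)$, and gradients, Laplacians and Hessians decompose as on smooth products \cite{GR}. Its second coordinate is called $z$.

\subsection{Flows}\label{flows}
Let $w\in D(\Delta)$ have bounded gradient and Laplacian. By \cite{AT}, $\D w$ has a unique regular Lagrangian flow $(\F_t)_{t\in\R}$. It obeys the group law a.e., has speed $|\D w|\circ\F_t$, and satisfies $(\F_t)_\sharp\mm\le e^{|t|\|\Delta w\|_\infty}\mm$. For Lipschitz $g$ we have $\frac d{dt}g(\F_t)=(\D w\cdot\D g)(\F_t)$ a.e. Setting $\J_t:=\exp\int_0^t\Delta w(\F_s)ds$, we have
\begin{equation}\label{jac}
\int G(\F_t)\J_t=\int G\qquad(G\in L^1).
\end{equation}
Indeed, if $\rho_t$ is the density of $(\F_t)_\sharp\mm$, then $(\rho_t-1)/t$ is bounded as $t\to0$. It tends to $-\Delta w$ against Lipschitz functions, hence weakly$^*$. So the left side of \eqref{jac} has zero derivative at $t=0$ for every $G$, and by the group law at every $t$.

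\subsection{Observables along a flow}
We estimate $\di_q$ by duality. Take two convex subsets of $L^q$ that are invariant under adding constants and bounded modulo constants. Their Hausdorff distance is the supremum of the absolute difference of their support functions over bounded $\phi$ with zero mean and $\|\phi\|_{q'}\le1$.

Let $(Z,\mathfrak n)$ be $\RCD(1,\infty)$ and let $\psi$ have zero mean. The support function of $\LL(Z)$ is $N(\psi):=\sup_{g\in\LL(Z)}\int\psi g$. For $\epsilon\in(0,1)$ put
\[
m(s):=\epsilon+\epsilon^{-1}(1-1/s)_+^2,\qquad\alpha(s):=s\,m(s),\qquad W(s):=\int_0^s\alpha,
\]
and $N_\epsilon(\psi):=\max_{g\in W^{1,2}}\int\psi g-W(|\D g|)$. The maximizer $g$ with zero mean is unique, and $V:=m(|\D g|)\D g$ solves $-\dv V=\psi$.

Call a vector field $b$ \emph{admissible} if $|\D b|,\dv b\in L^2$ and $b$ is a finite sum of terms $f\D v$, with $f,v$ Lipschitz and $v\in D(\Delta)$. The next lemma adapts the estimates for transport densities of \cite{DEP}; see \cite{SV} for quasilinear equations on $\RCD$ spaces.

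\begin{lemma}\label{flux}
Let $\psi$ be bounded and $q<\infty$. With constants depending only on $\|\psi\|_\infty$ and $q$:
\begin{enumerate}[(a)]
\item $g\in D(\Delta)$ and $\|\Delta g\|_2\le C/\epsilon$;
\item $\int\kappa|V|^2\le4\int\kappa\psi^2$ whenever $\log\kappa\in\LL(Z)$;
\item $\|V\|_q\le C$ and $\|(|\D g|-1)_+\|_q+\|W(|\D g|)\|_q\le C\sqrt\epsilon$;
\item $|N_\epsilon(\psi)-N(\psi)|\le C\sqrt\epsilon$;
\item for admissible $b$, \ $\int\psi\,b\cdot\D g=\mathcal R_\epsilon(b,\psi):=\int\D b(V,\D g)-W(|\D g|)\dv b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $W(s)-\epsilon s^2/2$ is convex and nondecreasing. Comparing $g$ with $H_tg$, by \eqref{BE} and Jensen's inequality we get $\frac\epsilon2(\|\D g\|_2^2-\|\D H_tg\|_2^2)\le\int\psi(g-H_tg)$. Now use \eqref{spec}.

(b), (c) First let $g$ be any test function, define $V$ as above and put $\psi:=-\dv V$. Write $s=|\D g|$, $n=\D g/s$ and $\D s=\Hess g(n,\cdot)=h_1n+h_2$ with $h_2\perp n$. Put $\xi:=\alpha'h_1n+mh_2$. We have $|\Hess g|^2\ge h_1^2+2|h_2|^2$, $\alpha'\ge m$, and
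\[
\dv V\dv(\omega V)=\Delta g\dv(\omega m^2\D g)+(\D m\cdot\D g)(\D(\omega m)\cdot\D g).
\]
Thus \eqref{boch} with weight $\omega m^2$ gives
\[
\int\dv V\dv(\omega V)\ge\int\omega(\alpha^2+|\xi|^2)+\alpha\,\xi\cdot\D\omega .
\]
For bounded $\omega=\kappa$ this yields $\frac34\int\kappa\alpha^2\le\int\kappa(\psi^2+|\psi|\alpha)$, which implies (b).

Next take $\omega=\varrho(\alpha)$ with $\varrho(\alpha)=\alpha^q/(1+\tau\alpha^q)$ and $q$ even. Then $\xi\cdot\D\omega\ge\varrho'(\alpha'h_1)^2$ and $V\cdot\D\omega=\alpha\varrho'\alpha'h_1$. Young's inequality gives
\[
\int\varrho\,\alpha^2\le\int\psi^2(\varrho+\alpha\varrho'/4)\le(1+q/4)\int\varrho\,\psi^2 .
\]
Since $m$ and $sm'$ are bounded and continuous, $g\mapsto\dv V$ is continuous from $D(\Delta)$ to $L^2$. So both estimates hold for the maximizer, and (b) extends to unbounded $\kappa$ by truncation. Letting $\tau\to0$ bounds all moments of $V$ by induction. The rest of (c) follows from $(s-1)_+\le\epsilon\alpha+\sqrt{\epsilon\alpha}$ and $W\le\epsilon+(s-1)_+\alpha$.

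(d) Clearly $N_\epsilon\ge N-\epsilon$. If $g',V'$ correspond to another parameter $\epsilon'$, then
\[
N_\epsilon(\psi)\le\int V'\cdot\D g\le\int|V'|+C\sqrt\epsilon\le\epsilon'+\int\psi g'+C\sqrt\epsilon .
\]
By (c), the weak limit points of $g'$ as $\epsilon'\to0$ lie in $\LL(Z)$.

(e) For test functions, integrate $V\cdot\D(b\cdot\D g)=\D b(V,\D g)+b\cdot\D W(|\D g|)$. Then approximate, noting that $\D g_i\to\D g$ in $L^4$.
\end{proof}

Fix a bounded random variable $\phi$ with zero mean. For a random point $\Gamma$ of $Z$ put $N[\Gamma]:=\sup_{g\in\LL(Z)}\E[\phi\,g(\Gamma)]$.

\begin{proposition}\label{move}
For $t\in[t_0,t_1]$ let $\Gamma_t$ be a random point with law at most $D_t\mathfrak n$, let $b_t$ be admissible, and let $e_t\ge0$ be a random variable. Assume that $D_t$ and the $L^2$ norms of $e_t,b_t,\D b_t,\dv b_t$ are bounded in $t$. Suppose that for every Lipschitz $g$, almost surely, $t\mapsto g(\Gamma_t)$ is absolutely continuous and
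\[
\big|\tfrac d{dt}g(\Gamma_t)-(b_t\cdot\D g)(\Gamma_t)\big|\le e_t\,|\D g|(\Gamma_t)\quad\text{for a.e. }t.
\]
Define $\psi_t$ by $\psi_t\mathfrak n=(\Gamma_t)_\sharp(\phi\,\mathbb P)$. Then
\begin{equation}\label{move1}
N[\Gamma_{t_1}]-N[\Gamma_{t_0}]\le\int_{t_0}^{t_1}\big(\E[|\phi|e_t]+\mathcal R_\epsilon(b_t,\psi_t)\big)dt+C\sqrt\epsilon,
\end{equation}
where $C$ depends only on $\|\phi\|_\infty$, $\sup D_t$ and $\int\|e_t\|_2dt$. If moreover $\D b_t(v,v)\le S_t|v|^2$ with $S_t\ge0$ bounded in $L^2$, and $\log\kappa_t\in\LL(Z)$, then
\begin{equation}\label{move2}
N[\Gamma_{t_1}]-N[\Gamma_{t_0}]\le\int_{t_0}^{t_1}\bigg(\E[|\phi|e_t]+2\Big(D_t\,\E[\phi^2\kappa_t(\Gamma_t)]\int\frac{S_t^2}{\kappa_t}\Big)^{1/2}\bigg)dt .
\end{equation}
\end{proposition}

\begin{proof}
The curve $\psi_t$ is absolutely continuous in the dual of $W^{1,2}/\R$. On this dual $N_\epsilon$ is the Legendre transform of a uniformly convex functional, so it is $C^1$ and its differential is the maximizer $g_t$. Hence
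\[
\tfrac d{dt}N_\epsilon(\psi_t)\le\textstyle\int\psi_t\,b_t\cdot\D g_t+\E[|\phi|e_t|\D g_t|(\Gamma_t)]\quad\text{for a.e. }t,
\]
and (c), (d), (e) of Lemma \ref{flux} give \eqref{move1}. For \eqref{move2}, let $\epsilon\to0$ and use (b), (c) and $\int\kappa_t\psi_t^2\le D_t\E[\phi^2\kappa_t(\Gamma_t)]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A substitute for the distance from a Cheeger set}
We use a functional of Modica--Mortola type adapted to the Gaussian profile. For $k\ge1$ and $u\in\LL(X)$ set $\beta:=k^2/(1+2k^2)$, $\varphi_k(r):=k\pi^{-1/2}e^{-k^2r^2}$, and
\[
\cB(u):=\int\varphi_k(u)(1-\beta p),\qquad\cV(u):=\int\Phi(\sqrt2ku).
\]

\begin{lemma}\label{dist}
Let $X$ be $\RCD(1,\infty)$ and $\bar h>h(X)$. There are $u\in\LL(X)\cap D(\Delta)$ and $\mu\in\R$ with
\begin{equation}\label{EL}
\Delta u=-u-\mu-k^2up .
\end{equation}
Moreover $F(r):=1-\cV(u-r)$, $B(r):=\cB(u-r)$ and $\Pi(r):=\int\varphi_k(u-r)p$ satisfy
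\begin{equation}\label{ODE}
\begin{gathered}
F(0)=\tfrac12,\qquad\beta|\mu|\le B(0)\le\sqrt{2\beta}\,\bar h/2,\\
F'=B+\beta\Pi,\qquad B'=-2\beta(r+\mu)F'-2\beta k^2r\,\Pi .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\step1 Choose $E$ with $\Per(E)<\bar h\,\mm(E)$ and $\mm(E)\le1/2$, and let $f_t:=H_t\chi_E$. By \eqref{BE} and \eqref{BL},
\[
\frac d{dt}\int I(f_t)=\int\frac{|\D f_t|^2}{I(f_t)}\le\frac{e^{-t}\Per(E)}{\sqrt{e^{2t}-1}},\quad\text{so}\quad\int I(f_t)\le\sqrt{1-e^{-2t}}\Per(E).
\]
(To justify this, first replace $\chi_E$ by $\tau+(1-2\tau)\chi_E$.) When $e^{-2t}=2\beta$, the function $u_0:=\Phi^{-1}(f_t)/(\sqrt2k)$ is in $\LL(X)$, with $\cV(u_0)=\mm(E)$ and $\cB(u_0)\le\sqrt{2\beta}\Per(E)$.

Thus $\cB-\sqrt{2\beta}\,\bar h\cV$ has negative infimum on $\LL(X)\cap\{\cV\le1/2\}$. Along a minimizing sequence $\cV$ stays away from $0$ and $1$, so the means are bounded. In terms of $w:=\Phi(ku)$, $\cB$ is a positive multiple of $\int|\D w|^2+(1+k^2)I(w)^2$, which is lower semicontinuous. Hence a minimizer $u$ exists.

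\step2 Choose $\mu$ so that $\cG:=\cB-2\beta\mu\cV$ satisfies $\frac d{dc}\cG(u+c)=0$ at $c=0$. Then $\cG$ is a positive multiple of $\int|\D w|^2+\Theta(w)$, where $\Theta\in C^1([0,1])$ and
\[
\Theta'(w)=-2k\varphi(ku)\big((1+k^2)u+\mu\big).
\]
Put $u_t:=\Phi^{-1}(H_tw)/k$ and $\sigma_t^2:=e^{2t}+k^2(e^{2t}-1)$. Since $|\D w|\le kI(w)$, \eqref{BE} and \eqref{BL} give $\sigma_tu_t\in\LL(X)$. There is $c_t=O(t+\|H_tw-w\|_2)$ with $\cV(\sigma_tu_t+c_t)=\cV(u)$, and therefore
\begin{equation}\label{min}
\cG(u)\le\cG(\sigma_tu_t+c_t).
\end{equation}
The derivatives of $\cG(\sigma u_t+c)$ in $\sigma$ and $c$ are continuous at $(t,\sigma,c)=(0,1,0)$. So \eqref{min} gives $\|\D w\|_2^2-\|\D H_tw\|_2^2\le C(t+\|H_tw-w\|_2)$, and $w\in D(\Delta)$ by \eqref{spec}.

Let $R:=\Delta w-\Theta'(w)/2$. The first order term of \eqref{min} and the choice of $\mu$ give
\[
\int R\,\big(\Delta w+(1+k^2)ku\,\varphi(ku)\big)\le0,\qquad\int R\,\varphi(ku)=0.
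\]
Hence $\int R^2\le0$. By the chain rule, \eqref{EL} holds weakly on each set $\{|u|<n\}$. Its right side is in $L^2$, so a cut-off shows $u\in D(\Delta)$.

\step3 Testing \eqref{EL} with $\varphi_k(u+c)$ gives
\[
\frac d{dc}\cG(u+c)=-2\beta c\int\varphi_k(u+c)(1+k^2p).
\]
This is the equation for $B'$; the one for $F'$ is immediate. It also shows that $c=0$ is the strict maximum point of $\cG(u+c)$. If $\cV(u)<1/2$, minimality would give $2\beta\mu=\sqrt{2\beta}\,\bar h$ and make $c=0$ a local minimum point. So $\cV(u)=1/2$, and the upper bound on $B(0)$ follows because the minimum is negative. Comparing $c=0$ with $c\to\pm\infty$ gives $\beta|\mu|\le B(0)$.
\end{proof}

We shall also use that, with a universal $c$,
\begin{equation}\label{Pi}
\int\Pi\,dr=\int p,\qquad\int\min(|r|,1)\,\Pi\,dr\ge\frac ck\int p .
\end{equation}

\subsection{Comparison with the model}
Let $L\chi:=\chi''-r\chi'$, and let $\mathcal C_a$ be the set of smooth $\chi:\R\to\R$ with $\chi'$ compactly supported in $(-a,a)$. The index $n$ is often omitted.

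\begin{proposition}\label{comp}
Let $X_n$ be $\RCD(1,\infty)$ spaces with $h(X_n)\to h_a$. Then $\limsup\lambda_1(X_n)\le\Lambda_a$. If $\lambda_1(X_n)\to\Lambda_a$, then along a subsequence there are $u_n\in\LL(X_n)\cap D(\Delta)$ with
\begin{equation}\label{inner}
u_\sharp\mm\rightharpoonup\gamma_a,\qquad\int_{\{|u|<r\}}p+(\Delta u+u)^2+|A|^2\to0\quad\text{for all }r<a.
\end{equation}
Moreover, for each $\chi\in\mathcal C_a$ there are $w_n\in D(\Delta)$, with uniformly bounded gradients and Laplacians, such that $\D w-\chi'(u)\D u\to0$ and $\Delta w-(L\chi)(u)\to0$ in $L^2$.
\end{proposition}

\begin{proof}
\step1 Apply Lemma \ref{dist} with $k\to\infty$ and $\bar h\to h_a$. Along a subsequence $\mu_n\to\mu$. The functions $u$ have uniformly Gaussian tails. Integrating \eqref{ODE} over both half-lines gives $k^2\int|r|\Pi\le C$. So $\int p\to0$ by \eqref{Pi}, and the functions $B$ have uniformly bounded variation.

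Along a subsequence, $B$ converges pointwise to a probability density $\rho$ with median $0$, and $u_\sharp\mm\rightharpoonup\rho\,dr$. By \eqref{ODE}, up to a null set $\rho\,e^{(r+\mu)^2/2}$ is nondecreasing for $r<0$ and nonincreasing for $r>0$. So the support of $\rho$ is an interval, inside which $\rho$ is locally bounded away from $0$. For $|x|<1/2$ let $U(x)$ be the quantile of order $1/2+x$, and $R:=\rho(U)=1/U'$. Then \eqref{ODE} gives
\begin{equation}\label{HK}
R(x)\le\frac{h_a}2-\int_0^x(U+\mu).
\end{equation}

Let $y$ be the even part of the right side. Then $y(0)=h_a/2$, $y'(0)=0$, and
\[
y\ge\frac{R(x)+R(-x)}2,\qquad y''=-\frac12\Big(\frac1{R(x)}+\frac1{R(-x)}\Big)\le-\frac1y .
\]
Thus $-y'\ge\sqrt{2\log(h_a/2y)}>0$ for $x>0$. For $\gamma_a$ all these are equalities, with $R=y=:y_a$. Separating variables gives $y\le y_a$, and by convexity
\begin{equation}\label{sym}
\tfrac12\big(R(x)^{-2}+R(-x)^{-2}\big)\ge y_a(x)^{-2}.
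\end{equation}

\step2 Let $0<\lambda\le\liminf\lambda_1(X_n)$ be finite. Since $u\in\LL$, the density $\rho$ satisfies the Poincar\'e inequality with gap $\lambda$. In the variable $x$ it reads $\lambda\operatorname{Var}g\le\int R^2g'^2dx$.

Let $\theta$ be the odd increasing first eigenfunction of $\G_a$. Let $q$ be $\theta'$ times the density of $\gamma_a$, written in the quantile variable of $\gamma_a$. Then $q$ is even, positive, zero at $\pm1/2$, and $\int q'^2=\Lambda_a\int q^2/y_a^2$. Take $g'=q/R^2$ on a compact subinterval and $g'=0$ elsewhere, and use $\int qg'=-\int q'g\le\|q'\|_2\sqrt{\operatorname{Var}g}$. Exhausting the interval, we obtain
\[
\lambda\int q^2/R^2\le\int q'^2=\Lambda_a\int q^2/y_a^2 .
\]
With \eqref{sym} this gives $\lambda\le\Lambda_a$. The argument applies to every subsequence, which proves the first claim.

If $\lambda=\Lambda_a$, then $R=y_a$ a.e., so $\rho\,dr=\gamma_a$, and $\mu=0$ by \eqref{HK}. As \eqref{HK} is now an equality, \eqref{ODE} forces $k^2\int_{-r}^r|s|\Pi(s)ds\to0$ for $r<a$. By \eqref{EL}, $\int_{\{|u|<r\}}|\Delta u+u|\to0$ for all $r<a$. Therefore $\Delta(\chi(u))-(L\chi)(u)\to0$ in $L^1$ for $\chi\in\mathcal C_a$.

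\step3 For $s>0$ put $w:=(1-s\Delta)^{-1}[(\chi-sL\chi)(u)]$. The resolvent does not increase $L^1$ norms, $L^\infty$ norms or Lipschitz constants. So $w$, $\D w$ and $\Delta w$ are uniformly bounded, and $w-\chi(u)$ and $\Delta w-(L\chi)(u)$ tend to $0$ in $L^2$. Also
\[
\|\D(w-\chi(u))\|_2^2\le\|w-\chi(u)\|_\infty\|\Delta(w-\chi(u))\|_1\to0 .
\]
With $s=1$ these are the required $w_n$.

Now take $0\le\chi'\le1$ with $\chi={\rm id}$ on $[-r,r]$. Then $w/(1+C_\chi s)\in\LL$ for a constant $C_\chi$. Letting $r\uparrow a$ and $C_\chi s\to0$ slowly with $n$, we get $\tilde u\in\LL\cap D(\Delta)$ with $\|\tilde u-u\|_{W^{1,2}}\to0$ and $\int_{\{|\tilde u|<r\}}(\Delta\tilde u+\tilde u)^2\to0$ for each fixed $r<a$. Replace $u$ by $\tilde u$; this preserves the properties of $w_n$. The Hessian bound follows from \eqref{bochu}, with $\omega$ a function of $u$ compactly supported in $(-a,a)$.
\end{proof}

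\subsection{The ends of the interval}
When $a<\infty$, \eqref{inner} gives no control on the geometry near $\{|u|=a\}$. We show that positive curvature forces a Neumann condition there. The argument is a localized version of Reilly's formula.

\begin{lemma}\label{neumann}
Let $a<\infty$, let $Z_n$ be $\RCD(1,\infty)$, and let $u_n\in\LL(Z_n)\cap D(\Delta)$ satisfy \eqref{inner}. If $g_n\in D(\Delta)$ are bounded in $L^4$ and $\|\Delta g_n\|_2\le M$, then for $0<d<a/4$
\[
\limsup_n\int_{\{a-2d\le|u|\le a-d\}}(\partial g)^2\le C(a)M^2d^2 .
\]
\end{lemma}

\begin{proof}
\step1 Truncate $g$ at height $T$ and apply $H_t$. This changes $\D g$ by at most $M\sqrt t+C/(T\sqrt t)$ in $L^2$, and replaces $M$ by $M+C/(Tt)$. So we may assume that the $g_n$ are uniformly Lipschitz. We treat the end $+a$; the other is symmetric.

Suppose $\limsup_n\|G_n\|_{L^2(\{|u|<r\})}$ is bounded in $r<a$. Along a subsequence we define $\la G\ra\in L^2(\gamma_a)$ by $\int\chi\la G\ra d\gamma_a=\lim\int\chi(u)G$ for $\chi\in C_c(-a,a)$. Countably many such extractions will suffice. By \eqref{inner} and integration by parts, for functions $G$ and vector fields $\xi$,
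\begin{equation}\label{rules}
\la G\ra'=\la\partial G\ra,\qquad\la\xi\cdot\D u\ra'=r\la\xi\cdot\D u\ra+\la\dv\xi\ra .
\end{equation}

Let $v:=\partial g$. It is bounded, and $|\D v|\le|\Hess g|+C|A|$. So $u_\sharp(|\D v|^2\mathfrak n)$ has a vague limit $\nu$ on $(-a,a)$ of mass at most $M^2$. The function $Q:=\la v^2\ra$ is continuous on $[-a,a]$, and $\int_r^a|Q'|\le C(a)M(\int_r^aQ)^{1/2}$. If $Q(a)=0$, this gives $Q(r)\le C(a)M^2(a-r)$ and the lemma follows. It remains to prove $Q(a)=0$.

For a large integer $\sigma$ let $f$ solve $\Delta f=\sigma^2(f-v)$, and put $j:=\partial f$. Then $|f|\le C$, $|\Delta f|\le C\sigma^2$, and $|\D f|\le C\sigma$ by \eqref{BL}. The function $f$ minimizes $\int|\D f|^2+\sigma^2(f-v)^2$. Comparing it with $v$ cut off where $1/\sigma\le a-|u|\le2/\sigma$, we get
\begin{equation}\label{energy}
\limsup_n\int|\D f|^2\le C\sigma .
\end{equation}

\step2 Put $P_1:=\la vj\ra$ and $P_2:=\la v(v-f)\ra$. By \eqref{rules},
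\[
P_1'=rP_1+\la\D v\cdot\D f\ra-\sigma^2P_2,\qquad P_2'=\la(2v-f)\partial v\ra-P_1 .
\]
Both functions are continuous up to $a$. The sum $P:=P_1+\sigma P_2$ satisfies $|P|\le C\sigma$ and $\|P'+\sigma P\|_{L^2}\le C\sigma$. Integrating from $0$ to $a$ gives $|P(a)|\le C\sqrt\sigma$.

Let $\omega_d$ be smooth and nondecreasing from $0$ to $1$, with $\omega_d'$ supported in $(a-2d,a-d)$ and $|\omega_d''|\le C/d^2$. Such functions are understood to be composed with $u$. The integral $\int\omega_d'fv=-\int\omega_d\dv(f\D g)$ tends to $0$ as $n\to\infty$ and then $d\to0$. Hence $P_2(a)=Q(a)$, and
\begin{equation}\label{Qa}
\sigma Q(a)\le|P_1(a)|+C\sqrt\sigma .
\end{equation}

\step3 We show that $P_1(a)=o(\sigma)$. Take $d'<d/2$, $\psi:=\omega_{d'}$ and $\chi:=\omega_d-\psi\ge0$. The form $\mathsf T(f_1,f_2):=\D f_1\cdot\D f_2-\partial f_1\,\partial f_2$ is positive semidefinite because $u\in\LL$. Below, $o(1)$ refers to $n\to\infty$.

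Since $\D j\cdot\D f=A(\D f,\D f)+\frac12\partial|\D f|^2$, we have
\[
\int\psi'j\Delta f=\int\tfrac12|\D f|^2\Delta\psi-\psi''j^2+o(1).
\]
Insert this in \eqref{boch} for $f$ with weight $\psi$. Since $\Delta\psi-\psi''+u\psi'\to0$ in $L^2$, we obtain
\begin{equation}\label{reilly}
\int u\psi'j^2\le\int\mathsf T(f,f)\Delta\psi+\psi(\Delta f)^2+o(1).
\end{equation}

For every $\phi\in W^{1,2}$,
\[
\int\D j\cdot\D\phi=\int\partial\phi\,\Delta f+2A(\D f,\D\phi)-\Delta u\,\D f\cdot\D\phi .
\]
For test functions this follows from $\D j\cdot\D\phi+\D\partial\phi\cdot\D f=2A(\D f,\D\phi)+\partial(\D f\cdot\D\phi)$, and in general by density. Choosing $\phi=\chi j$ and using \eqref{inner}, we find
\[
\int\chi(|\D j|^2+j^2)=\int\tfrac12j^2\Delta\chi-\chi j\,\partial\Delta f+o(1).
\]
Subtract this from \eqref{boch} with weight $\chi$, noting that $|\D j|\le|\Hess f|+C\sigma|A|$. This gives
\[
-\int\mathsf T(f,f)\Delta\chi\le2\sigma^2\int\chi\,\mathsf T(f,v-f)+o(1)\le\sigma^2\int\chi|\D v|^2+o(1).
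\]
Now write $\psi=\omega_d-\chi$ in the first term on the right of \eqref{reilly}, and use \eqref{energy}:
\[
\frac a2\limsup_n\int\psi'j^2\le\frac{C\sigma}{d^2}+\sigma^2\nu((a-2d,a))+C\sigma^4d' .
\]
Letting $d'\to0$, Cauchy--Schwarz gives $P_1(a)^2\le C\sigma d^{-2}+C\sigma^2\nu((a-2d,a))$. Let $\sigma\to\infty$ and then $d\to0$. As $\nu$ is finite, \eqref{Qa} yields $Q(a)=0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{comp} for a constant sequence.

For (iii), consider $X_n$ with $h(X_n)=h_{a_n}$ and $\lambda_1(X_n)/\Lambda_{a_n}\to1$. It suffices to find $Y_n$ with $\dc(X_n,Y_n\times\G_{a_n})\to0$ along a subsequence. If $a_n\to0$, both spectral gaps diverge and a point $Y_n$ works. So assume $a_n\to a\in(0,\infty]$. Then $\lambda_1(X_n)\to\Lambda_a$, and we take $u$ from Proposition \ref{comp}.

\step1 Fix $0<\tau<r$ with $r+2\tau<a$. Take $\chi\in\mathcal C_a$ with $0\le\chi'\le1$ and $\chi'=1$ on $[-r-2\tau,r+2\tau]$. Let $w$ be given by Proposition \ref{comp}, and let $\F_t$ be the flow of $\D w$. Let $Y:=\{|u|\le\tau\}$, with the normalized restriction $\nu$ of $\mm$. Let $y,s,\xi$ be independent, with laws $\nu$, $\gamma_r$ and the uniform law on $[-1,1]$.

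The compression constants of $\F_t$ do not depend on $n$. By Gronwall's lemma, $u(\F_tx)$ follows the flow of $\chi'$ for $|t|\le r$, up to an error tending to $0$ in probability. By \eqref{jac}, $\F_sy$ has density
\[
\mm(Y)^{-1}\int1_Y(\F_{-s}x)\,\J_{-s}(x)\,d\gamma_r(s).
\]
If $|u(x)|\le r-\tau$ and $|s-u(x)|<\tau$, the integrand is $\varphi(u(x)-s)/\varphi(u(x))+o(1)$. For such $x$ the density is therefore at least $e^{-r\tau}-o(1)$. So the law of $\F_sy$ is within
\begin{equation}\label{TV}
1-e^{-r\tau}\gamma_a([-r+\tau,r-\tau])+o(1)
\end{equation}
of $\mm$ in total variation.

\step2 We rotate the direction of $u$ into that of $z$. In $Z:=X\times\G$ put
\[
\Gamma_\theta:=(\F_{s\cos\theta}\,y,\ s\sin\theta+\tau\xi),\quad0\le\theta\le\tfrac\pi2,\qquad b:=-z\zeta(u)\D u+u\D z.
\]
Here $\zeta\in C_c^\infty(-a,a)$ takes values in $[0,1]$ and equals $1$ on $[-r-2\tau,r+2\tau]$. The laws of $\Gamma_\theta$ have densities bounded independently of $n$. Proposition \ref{move} applies with
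\[
e_\theta=\big(|s\sin\theta\,\D w-z\zeta(u)\D u|+|s\cos\theta-u|\big)(\Gamma_\theta),\qquad\|e_\theta\|_2\le2\tau+o(1).
\]
The chain rule it requires follows from Rademacher's theorem for $(t,z)\mapsto g(\F_ty,z)$.

Let $\phi=\phi_n(y,s)$ have zero mean and $|\phi|\le1$. We compute
\begin{align*}
\D b(v,v)&=(1-\zeta)(\D u\cdot v)(\D z\cdot v)-z\zeta A(v,v)-z\zeta'(\D u\cdot v)^2,\\
\dv b&=-(1-\zeta)uz-z\zeta(\Delta u+u)-z\zeta'|\D u|^2 .
\end{align*}
By \eqref{inner} and Lemma \ref{flux}, for any choice of $\theta=\theta_n$,
\[
|\mathcal R_\epsilon(b,\psi_\theta)|\le C\,\mm(\zeta(u)<1)^{1/2}+\int|z\zeta'|\big(|V||\partial g|+W(|\D g|)\big)+o(1),
\]
with $C$ independent of $n,\epsilon,\zeta$.

If $a=\infty$, we take $|\zeta'|\le2$ and $\zeta=1$ on a long interval, and the right side becomes as small as we wish. If $a<\infty$, we take $d=\epsilon^4$ and $|\zeta'|\le2/d$, with $\zeta'$ supported where $a-2d\le|u|\le a-d$. Lemma \ref{neumann} on $Z$, together with Lemma \ref{flux}(a), gives $\limsup\int|\zeta'|(\partial g)^2\le Cd/\epsilon^2=C\epsilon^2$. H\"older's inequality gives $\int|\zeta'||G|\le Cd^{-1/16}\|G\|_{16}$ for large $n$. We apply it with $G=z^2|V|^2$ and $G=zW(|\D g|)$, and get $\limsup|\mathcal R_\epsilon|\le C\epsilon^{1/4}$.

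In both cases, use \eqref{move1} in both time directions and let $\epsilon\to0$:
\[
\limsup_n|N[\Gamma_0]-N[\Gamma_{\pi/2}]|\le\pi\tau .
\]

\step3 Averaging over $\xi$ shows that $N[\Gamma_0]$ is the support function at $\phi$ of $\{f(\F_sy):f\in\LL(X)\}$. By McShane's extension theorem, $N[\Gamma_{\pi/2}]$ is within $\tau$ of the support function of $\LL(Y\times\G_r)$. Since $\phi_n$ was arbitrary, these two sets are within $5\tau$ of each other in $L^1(\nu\otimes\gamma_r)$ for large $n$.

Changing a measure changes $\dc$ by at most the total variation distance. In view of \eqref{TV}, letting $n\to\infty$, $\tau\to0$ and $r\to a$ proves (iii).

\step4 Suppose $\lambda_1(X)=\Lambda_a$, and apply the above to the constant sequence. Along a diagonal sequence let $\pi_i$ be the law of $(\F_sy,y,s)$ on $X\times X\times\R$. The first marginals tend to $\mm$ in total variation, and $\di(\F_sy,y)\le|s|+o(1)$ in probability. Conditioning on $|s|$ being small, an event independent of $y$, shows that the laws of $y$ are tight. So a subsequence of $\pi_i$ converges to a coupling $\pi$ of $\mm$ with some $\nu\otimes\gamma_a$.

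By Step 3 and Arzel\`a--Ascoli, the functions $f(x)$ with $f\in\LL(X)$ and the functions $G(y,s)$ with $G\in\LL(X\times\R)$ have the same restrictions to $\operatorname{supp}\pi$. Applied to distance functions, this shows that $\operatorname{supp}\pi$ is the graph of an isometry. Hence $X\cong Y\times\G_a$ with $Y=(\operatorname{supp}\nu,\di,\nu)$.

Tensoring a measure with $\gamma_a$ preserves entropy and Wasserstein distance, projecting to $Y$ does not increase them, and lifting a function preserves its Cheeger energy. So $Y$ is $\RCD(1,\infty)$. The identity $\lambda_1(Y\times\G_a)=\min(\lambda_1(Y),\Lambda_a)$ completes both implications in (ii).
\end{proof}

\section{On the rate of stability in the Gaussian case}
In this section $X$ is a nontrivial $\RCD(1,\infty)$ space and all constants are universal.

\begin{lemma}\label{deficit}
We have $\delta(X)\le h(X)-h_\infty\le40\,\delta(X)$.
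\end{lemma}

\begin{proof}
Write $h=h(X)$, $\lambda=\lambda_1(X)$, and let $h_*=h-\delta$ be the supremum in the definition of $\delta$. Letting $t\to\infty$ gives $h_*\ge h_\infty$. We may assume $h_*>h_\infty$, so that the supremum is attained at some $t>0$. With $\theta=\arccos e^{-t}$, criticality reads $e^{\lambda t}-1=\lambda\theta\tan\theta$.

We have $2t\le\theta\tan\theta\le2(e^t-1)$. The lower bound gives $\lambda t\ge1$. The upper one gives $\int_0^te^{(\lambda-1)s}e^sds\le2\int_0^te^sds$, so $e^{(\lambda-1)t}\le4$ by Jensen's inequality. Hence
\[
(h_*-h_\infty)J_1(t)=\tfrac2\pi\arcsin e^{-t}-e^{-\lambda t}\le3e^{-\lambda t}.
\]

Let $E$ attain $h$, and put $S(t):=\operatorname{Var}(H_{t/2}\chi_E)/\operatorname{Var}\chi_E$. The existence of $E$ and the inequality $hJ_1(t)\ge1-S(t)$ are in \cite[Sections 2.2 and 3]{DMS}. Apply the Poincar\'e inequality, \eqref{BL} and the elementary bound $I(f)^2\le\frac2\pi f(1-f)$ to $f=H_{s/2}\chi_E$. This gives $\lambda S(s)\le\frac2{\pi s}(1-S(s))$. With $s=1/(3\lambda)$ we obtain
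\[
S(t)\le e^{-\lambda(t-s)}S(s)\le\frac{e^{1/3}}{1+\pi/6}e^{-\lambda t}\le0.92\,e^{-\lambda t}.
\]
So $\delta J_1(t)\ge0.08\,e^{-\lambda t}$, and the claim follows.
\end{proof}

In particular, $\delta(X)=0$ is the case $a=\infty$ of Theorem \ref{main}(ii). From now on we assume $h(X)<h_\infty+\ep$, with $\ep$ below a universal threshold.

\begin{lemma}\label{coord}
There are a universal $k$, a number $|\mu_*|\le1/2$ and $u\in\LL(X)\cap D(\Delta)$ with
\[
\Delta u=-u(1-p)-(1+k^2)(u-\mu_*)p,\qquad\int p+\frac{|A|^2}{1+u^2}\le C\ep .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{dist} with $\bar h=h_\infty+\ep$, so that $|\mu|\le C$. For $r\ge0$, the function $M_\mu(r):=\int_r^\infty e^{\beta(r+\mu)^2-\beta(s+\mu)^2}ds$ is comparable to $1/(1+r)$, uniformly in $k$. Integrating $(BM_\mu)'$ with the help of \eqref{ODE} gives
\[
B(0)M_\mu(0)=\frac12+\int_0^\infty\big[2\beta\big(k^2r+\beta(r+\mu)\big)M_\mu-\beta\big]\Pi\,dr .
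\]
The bracket is at least $ck^2\min(r,1)-C$. The same identity holds on the negative half-line with $-\mu$ in place of $\mu$.

The inverse Mills ratio $\mu\mapsto1/M_\mu(0)$ has positive second derivative \cite{Sam}, and $1/M_0(0)=\sqrt{2\beta}\,h_\infty$. Averaging the two expressions for $B(0)$ and using \eqref{Pi}, we get $\ep\ge c\mu^2+(ck-C)\int p$.

Fix $k$ large, replace $u$ by $u+\mu$, and put $\mu_*=k^2\mu/(1+k^2)$. Then $|\Delta u+u|\le C(1+|u|)p$, and \eqref{bochu} with $\omega=1/(1+u^2)$ gives the bound on $A$.
\end{proof}

\begin{lemma}\label{param}
There is $\Psi:X\times\R\to X$ with $\Psi_\sharp(\mm\otimes\gamma)=\mm$ such that the curves $s\mapsto\Psi(y,s)$ are locally Lipschitz with velocity $\ell(y,s)\D u$, for some function $\ell>0$. Moreover, writing $U:=u\circ\Psi$ and $P(y):=\int p(\Psi(y,s))d\gamma(s)$, for a.e.\ $y$:
\begin{enumerate}[(a)]
\item $|U|\le C(1+|s|)$;
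\item $|U-s|\le CP$ for $|s|\le1$;
\item $\int(U-s)^2+(\ell-1)^2(1-p\circ\Psi)\,d\gamma(s)\le CP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Apply Section \ref{flows} to $w=\Phi(u)$, and let $\mathsf Z:=\int_\R\J_t\,dt$. Then $\mathsf Z\circ\F_t=\mathsf Z/\J_t$. By \eqref{jac}, $\int|\D w|^2\mathsf Z=\iint|\D w|^2(\F_t)\,dt\,d\mm\le1$. So the flow is stationary on the invariant set $\{\mathsf Z=\infty\}$. There $p=1$, and \eqref{jac} gives $\Delta w=0$, that is, $u=\mu_*$. On this set we put $\Psi(y,s)=y$ and $\ell=1$, and (a)--(c) are trivial.

Elsewhere define $t(s)$ by $\int_{-\infty}^{t(s)}\J_t\,dt=\mathsf Z\,\Phi(s)$, and set $\Psi(y,s):=\F_{t(s)}y$ and $\ell:=t'\varphi(U)$. By \eqref{jac}, $\int G(\F_t)\J_t/\mathsf Z=\int G\,\J_{-t}/\mathsf Z$. Integrating in $t$ shows $\Psi_\sharp(\mm\otimes\gamma)=\mm$.

Fix $y$, and write $p$ for $p\circ\Psi$. Put $v:=U-\mu_*$, $\rho:=\varphi(s)/\ell=\J/(\mathsf Z\varphi(U))$ and $R:=\rho/\varphi(U)$. Then
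\[
\rho U'=(1-p)\varphi(s),\quad\rho'=-\varphi(s)\big[U(1-p)+(1+k^2)vp\big],\quad R'=-(1+k^2)vp\frac{\varphi(s)}{\varphi(U)}.
\]
Also $\rho\to0$ at both ends. If $U$ stays bounded, this holds because $\J$ is integrable with bounded logarithmic derivative. Otherwise $\rho$ is eventually monotone, and a positive limit would make $U'$ integrable. The monotonicity of $R$ now shows that $v$ cannot keep a strict sign, so $v(s_*)=0$ for some $s_*$.

\step2 By symmetry we consider $s\ge s_*$. There $R$ is nonincreasing and $U\ge-1/2$, so $\int_s^\infty(1-p)d\gamma\le R\,\Phi(-U)\le C\rho$. Also $\rho(s)\ge\int_s^\infty(v-\frac{1-p}2)d\gamma$. Hence
\begin{equation}\label{tail}
v(s)\Phi(-s)\le C\rho(s).
\end{equation}
So $vv'\le C\varphi(s)/\Phi(-s)$, and integration gives (a).

Let $\rho_*:=\rho(s_*)$, which is at most $C$ by (a). The equations give $\rho_*-Cv\le\rho\le C\rho_*$. By \eqref{tail} and $\varphi(s)^2\le C\Phi(-s)^{3/2}$, we also have $\varphi(s)^2/\rho\le C\rho_*^{1/2}v^{-3/2}$. Splitting the integral at $v=c\rho_*$, we find
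\[
\int_{s_*}^\infty\ell^2(1-p)d\gamma=\int\frac{\varphi(s)^2}\rho\,dv\le C.
\]
This proves (b) and (c) when $P$ exceeds any fixed positive constant.

\step3 For small $P$ we use Stein's method. The bounded solution of $f'-xf=1_{x\le t}-\Phi(t)$ has $|f|,|xf|\le1$ \cite[Lemma 2.3]{CGS}. Integrating $(\rho f(U))'$ gives $|\gamma(U\le t)-\Phi(t)|\le CP$ for all $t$. As $U$ is monotone, $|\Phi(U)-\Phi(s)|\le CP$.

Put $q(s):=P/\Phi(-|s|)$. Define $s_0\in[2,\infty]$ by $q(s_0)=c_1$, where $c_1$ is a small constant ($s_0=\infty$ if $P=0$). For $|s|\le s_0$ it follows that
\[
|U-s|\le\frac{Cq}{1+|s|},\qquad\frac{\varphi(U)}{\varphi(s)}=1+O(q),\qquad|R(s)-R(0)|\le\frac{C(1+|s|)P}{\varphi(s)}\le Cq .
\]
Integrating $R\,(\Phi(U))'=(1-p)\varphi$ over $[-1,1]$ gives $R(0)=1+O(P)$. So $|\ell-1|\le Cq$. Since $\int_{-s_0}^{s_0}q^2d\gamma\le CP$, we have (b) and the part of (c) over $[-s_0,s_0]$.

For $s\ge s_0$ we have $v\ge s_0/2$. Then \eqref{tail} gives $0\le U'\le\ell\le Cs/s_0$, so $\ell+|U-s|\le C(1+s-s_0)^2$. This tail contributes at most $C\Phi(-s_0)\le CP$ to (c). The other tail is symmetric.
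\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The case $\delta=0$ has been treated. If $\delta$ exceeds a fixed constant, a point $Y$ gives $\di_2\le1$. Otherwise take $\ep=41\delta$. Let $Y\subset X$ be the support of the law of $\Psi(y,0)$, $y\sim\mm$, endowed with this law.

Let $y,s,\xi$ be independent, with laws $\mm$, $\gamma$ and the uniform law on $[-1,1]$. Let $\phi(y,s)$ be bounded, with zero mean and $\|\phi\|_2\le1$. In $X\times\G$ consider
\[
\Gamma_\theta:=\big(\Psi(y,s\cos\theta+\xi\sin\theta),\ s\sin\theta-\xi\cos\theta\big),\qquad\Xi_t^r:=(\Psi(y,r+t\xi),s).
\]
Note that $\Gamma_{\pi/2}=\Xi_1^0$. By duality it suffices to prove $|N[\Gamma_0]-N[\Xi_0^0]|\le C\sqrt\ep$. Lemma \ref{param}(c) gives $\di(\Xi^0_t,\Xi^0_0)\le C\sqrt t$, so $N[\Xi_t^0]\to N[\Xi_0^0]$ as $t\to0$. We use \eqref{move2} three times, recalling that $\E P\le C\ep$. Write $[x]:=10+|x|$.

\step1 For $\Gamma_\theta$ we have $D_\theta\le C$, by rotation invariance of $\gamma\otimes\gamma$. Take $b=-z\D u+u\D z$ and $S=|z||A|$. The error is $e=|z||\ell-1|\sqrt{1-p}+|U-s'|$, evaluated at $s'=s\cos\theta+\xi\sin\theta$. By Lemma \ref{param}(c), $\|e\|_2\le C\sqrt\ep$.

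Choose $\kappa_\theta:=[u][\theta u]^2/[z]^4$. At $\Gamma_\theta$ we have $[z]\ge c[\theta s]$, and $|u|\le C[s]$ by Lemma \ref{param}(a). So $\kappa_\theta(\Gamma_\theta)\le C[s]/[\theta s]^2$. Therefore
\[
\int_0^{\pi/2}\kappa_\theta(\Gamma_\theta)d\theta\le C,\qquad\int_0^{\pi/2}\!\!\int\frac{S^2}{\kappa_\theta}\,d\theta\le C\int\frac{|A|^2}{[u]^2}\le C\ep .
\]
Cauchy--Schwarz in $\theta$, used in both time directions, gives $|N[\Gamma_0]-N[\Xi_1^0]|\le C\sqrt\ep$.

\step2 Run $\Xi_t^0$ backwards from $t=1$ to some $t_0>0$. Let $\chi$ be the truncation to $[-1,1]$ and $b_t:=-\chi(u/t)\D u$. As $\chi'\ge0$, we may take $S=|A|$. We have $D_t\le C/t$, and $\kappa:=[u]^2$ is bounded along the curves. By Lemma \ref{param}(b),
\[
e_t\le\big(|\ell-1|\sqrt{1-p}\big)(y,t\xi)+\min(2,CP/t).
\]
The first term has $L^2$ norm at most $C\sqrt{\ep/t}$. The second integrates over $t\in(0,1)$ to at most $C\sqrt P$. Letting $t_0\to0$, we get $N[\Xi_0^0]\le N[\Xi_1^0]+C\sqrt\ep$.

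\step3 Fix $t\le1/2$ and move $r$ from $0$ to $\pm t$, with $b=\pm\D u$ and the same $S$ and $\kappa$. This gives $N[\Xi_t^{\pm t}]\le N[\Xi_t^0]+C\sqrt{t\ep}$. Given $(y,s)$, the law of $\Xi_{2t}^0$ is the average of the laws of $\Xi_t^{t}$ and $\Xi_t^{-t}$. Hence $N[\Xi_{2t}^0]\le N[\Xi_t^0]+C\sqrt{t\ep}$. Summing over dyadic $t$, we get $N[\Xi_1^0]\le N[\Xi_0^0]+C\sqrt\ep$.

This proves the bound on $\di_2$, and $\dc\le\di_2^{2/3}$. Optimality is shown in Example \ref{sharp}.
\end{proof}

\subsection{Examples}

\begin{example}\label{sharp}
\textbf{The exponents $1/2$ and $1/3$ are optimal.}

Let $C_0$ be large, $T\ge1$, $\tau:=e^{-3T^2/4-C_0T}$ and $0<\eta\le\tau$. The constants $C$ do not depend on these parameters, and $o(1)$ refers to $C_0\to\infty$, uniformly in $T$ and $\eta$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\zeta$ vanish on $(-\infty,-1]$, with $\zeta''=\chi(\cdot+1)$. Define
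\[
f:=\eta\chi(x)\chi(|t|-T),\quad W:=C_1\eta^2T^2\sum_\pm\zeta\Big(\frac xT\pm t-T\Big),\quad V:=\frac{x^2}2+\frac{3t^2}4+W .
\]
Give $X:=\R^2\times S^2\subset\R^5$ the metric $dx^2+dt^2+\frac14e^{2f}g_{S^2}$ and the measure $\mm\propto e^{-V}dx\,dt\,d\omega$. Let $\mm_0$ be the measure obtained for $W=0$.

The Bakry--\'Emery tensor is block diagonal. On the sphere it is the metric times $4e^{-2f}-\Delta_{\R^2}f+\D f\cdot\D V$. This factor is at least $1$ because $\D f\cdot\D V\ge0$. On the plane the tensor is $\Hess V-2df^2$. Where $df\ne0$, $\Hess V$ exceeds the identity by at least $\frac12dt^2+C_1\eta^2(dx\pm Tdt)^2$, which dominates $2df^2$ for a large universal $C_1$. So $X$ is $\RCD(1,\infty)$. Testing with $\{x>0\}$ or its complement,
\[
\delta(X)\le h(X)-h_\infty\le C\int Wd\mm_0\le\eta^2e^{-3T^2/4+CT}.
\]

We claim that there is no coupling of $X$ with a product $Y\times\G$ in which every $1$-Lipschitz function on either space is within $\eta/C_0$ of one on the other, off an event of probability $\tau$. For $T=1$ and $\eta\to0$, the claim and Chebyshev's inequality give $\di_2\ge c\eta\ge c\sqrt\delta$ for all $Y$. For $\eta=\tau$ they give $\dc\ge\eta/C_0$, while $\delta\le\eta^{3-C'/T}$ with $C'=C'(C_0)$. Letting $T\to\infty$ rules out every exponent above $1/3$.

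Suppose that $(P,y,z)$ is such a coupling. Write $\approx$ for equality up to $C\eta/C_0$ off an event of probability $C\tau$. Choose $P'$, conditionally independent of $P$ given $(y,z)$, so that $(P',y,-z)$ has the law of $(P,y,z)$. The pair $(P,P')$ is exchangeable. Since $z\mapsto-z$ is an isometry, each $g\in\LL(X)$ has a companion $g^*\in\LL(X)$ with $g^*(P)\approx g(P')$.

Applied to the five coordinates, suitably scaled, this gives a $C$-Lipschitz map $R=(x^*,t^*,\omega^*)$, which we extend to $\R^5$. It satisfies
\begin{equation}\label{inv}
R(P)\approx P',\qquad R(R(P))\approx P,\qquad|\omega^*(P)|\approx1 .
\end{equation}

By the Gaussian tail bounds, using $\approx$ or replacing $\mm$ by $\mm_0$ changes first and second moments by at most $\tau':=C\tau\log(1/\tau)$. Expand $g\in\LL(X)$ orthogonally in $L^2(\mm_0)$ as $c_0+c_1x+c_2t+g_\perp$. The spectrum of the product space with sphere of radius $e^\eta/2$ gives
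\[
c_1^2+c_2^2+2\|g_\perp\|^2\le1,\qquad\operatorname{Var}g=c_1^2+\tfrac23c_2^2+\|g_\perp\|^2 .
\]
If $g(P)\approx z$, it follows that $\|g\mp x\|^2\le C\tau'$ for one choice of sign. As $g(P')\approx-z$, we get $\|x^*+x\|^2\le C\tau'$. For $g=t^*$ we then have $c_1^2\le C\tau'$ and $\operatorname{Var}g\ge\frac23-C\tau'$. So $\|t^*\mp t\|^2\le C\tau'$ for one choice of sign.

For $q\in S^2$, the function $g_q:=\frac12e^f\angle(\omega,q)$ is within $C\eta^2$ of $\LL(X)$. So there is $g_q^*\in\LL(X)$, which we may take piecewise constant in $q$, such that
\begin{equation}\label{angle}
\tfrac12e^{f(x^*,t^*)}\angle(\omega^*,q)\approx g_q^*\quad\text{at }P.
\end{equation}

The region $x\in[-3,-2]$, $t\in[T+2,T+3]$ has measure at least $e^{-3T^2/4-CT}$, and $\tau'$ is $o(1)$ times this. By Fubini it contains a sphere $\Sigma=\{(x,t)\}\times S^2$ on which the following are $o(1)$:
\begin{itemize}
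\item the $L^2$ norms of $x^*+x$ and $t^*\mp t$;
\item the area of the exceptional sets for the last two relations in \eqref{inv};
\item the mean over $q$ of the area of the exceptional set $E_q\subset\Sigma$ for \eqref{angle}.
\end{itemize}
By Lipschitz continuity, $x^*+x$, $t^*\mp t$, $R\circ R-{\rm id}$ and $|\omega^*|-1$ are uniformly $o(1)$ on $\Sigma$. Thus $\Sigma$ has radius $1/2$, while $f(x^*,t^*)=\eta$ on it. Moreover the $C$-Lipschitz map $\varpi:=\omega^*/|\omega^*|:\Sigma\to S^2$ separates antipodal points, so it is onto by the Borsuk--Ulam theorem.

Choose three equally spaced points $Q_1,Q_2,Q_3$ at random on a random great circle. Choose $q_i$ on that circle behind $Q_i$, at a distance uniform in $[\pi/12,\pi/4]$. Given $q_i$, both $Q_i$ and $Q_{i+1}$ have bounded densities. So with positive probability $Q_i,Q_{i+1}\notin\varpi(E_{q_i})$ for all $i$. For preimages $\omega_i\in\Sigma$ of the $Q_i$, \eqref{angle} gives
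\[
\tfrac{2\pi}3e^\eta\le\angle(\omega_i,\omega_{i+1})+C\eta/C_0 .
\]
A spherical triangle has perimeter at most $2\pi$, so summing over $i$ gives a contradiction for large $C_0$.
\end{example}

\begin{example}\label{sphere}
\textbf{Almost rigidity fails for the box distance.}

The spheres $X_n=S^n(\sqrt{n-1})$ are $\RCD(1,\infty)$, with $h\to h_\infty$ and $\lambda_1\to1$. Suppose that a coupling $(P,y,z)$ of $X_n$ with some $Y\times\G$ distorts distances by at most $1/25$ on a compact set $S$ of probability $24/25$.

Keep the points of $S$ such that $|z|\le3$ and $-P$ also occurs in $S$ with $|z|\le3$. These have probability above $0.9$. By Fubini, two of them have the form $(P_1,y,z_1)$ and $(P_2,y,z_2)$ with $|z_1-z_2|\ge1$.

A partner of $-P_1$ in $S$ lies at distance of order $\sqrt n$ from $(y,z_1)$ and $(y,z_2)$, so these two distances differ by $O(n^{-1/2})$. On the sphere, however,
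\[
\di(-P_1,P_1)-\di(-P_1,P_2)=\di(P_1,P_2)\ge24/25 .
\]
This is impossible for large $n$.
\end{example}

\end{document}
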